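\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm d}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\bK}{\mathbf K}
\newcommand{\sV}{\mathscr V}

\title{\bf A Sharp Bifurcation Theorem for McKean-Vlasov Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the linearization along a branch of stationary distributions of a McKean-Vlasov diffusion forces a bifurcation. Let $n$ be the number of negative eigenvalues of the linearized self-consistency equation. An odd change of $n$ gives a global bifurcation. For a symmetric interaction, every change of $n$ gives a bifurcation, with no condition on multiplicity or transversality. These criteria are optimal: in each remaining case the conclusion fails for a model with polynomial confinement and quadratic kernel whose linearization is prescribed to any finite order. The counterexamples come from a universality theorem for the reduced free energy of the Dawson model.
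\end{abstract}

\section{Introduction}

A McKean-Vlasov diffusion describes one particle of a large system with mean-field interaction, so its drift depends on its own law \cite{McK}. It may have several stationary distributions, and a change in their number is called a phase transition. The basic example is the Dawson model
\begin{equation}\label{Daw}
\dd X_t=-\nabla V_0(X_t)\dd t-(X_t-\mathbb EX_t)\dd t+\sqrt{2/\al}\,\dd B_t .
\end{equation}
For a quartic double well on the line, \cite{Daw} showed that one stationary distribution splits into three at a critical temperature. More general confinements are treated in \cite{Ale,Tug}.

Bifurcation theory locates such critical values through the linearized equation, an approach which goes back to \cite{Tam}. On the torus, \cite{CGPS} obtained local and global branches at simple eigenvalues and noted that odd multiplicity suffices. The sphere is treated in \cite{SS}, and \cite{BBR} allows several coinciding Fourier modes on the circle under conditions on their resonances. In these three papers the known solution is the uniform distribution. With a confinement it moves with the parameter, and an eigenvalue may reach zero without crossing it. In this setting Zhang \cite{Z} gave a local theorem under an odd multiplicity condition and a transversality condition. Recently Hu and Liu \cite{HL} obtained pitchfork and saddle-node theorems, and a global alternative, for a one-dimensional null space. They list null spaces of higher dimension among the cases they do not handle.

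We consider the equation of \cite{Z},
\begin{equation}\label{eq}
\mu(\dd x)=\frac{\exp\{-\theta(\al)V_0(x)-\al\int V(x,y)\mu(\dd y)\}}{\int\exp\{-\theta(\al)V_0(x)-\al\int V(x,y)\mu(\dd y)\}\dd x}\,\dd x .
\end{equation}
Here $\al$ is the inverse temperature if $\theta(\al)=\al$, and the interaction strength if $\theta\equiv1$. The stationary distributions of \eqref{Daw} correspond to $\theta(\al)=\al$ and $V(x,y)=|x-y|^2/2$. Take any continuous branch of solutions, and let $n(\al)$ count the negative eigenvalues of the linearization. For parameters $a<b$ at which the linearization is invertible, we prove the following.
\begin{itemize}
\item If $n(b)-n(a)$ is odd, a global continuum of solutions bifurcates between $a$ and $b$.
\item If $V$ is symmetric and $n(b)\ne n(a)$, there is a bifurcation point between $a$ and $b$.
\item No finite Taylor expansion of the linearization at an isolated degenerate parameter gives more. Already for \eqref{Daw} with an even polynomial $V_0$, there may be no bifurcation when $n$ does not change, and no global bifurcation when the change is even. For non-symmetric kernels there may be no bifurcation when the change is even.
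\end{itemize}
In particular, the natural guess that every degenerate parameter is a bifurcation point is false for \eqref{Daw} in every dimension. When the interaction strength is varied instead of the temperature, we show that it is true exactly in dimension one. We also show that the criterion of \cite{Z} can fail when the critical eigenvalue is not semisimple. Its semisimple case is contained in our theorem.

The first two statements rest on classical ideas: the degree argument of Krasnosel'skii and Rabinowitz \cite{Kra,Rab}, and the Morse index argument for potential operators \cite{Boh,ChL,Kie,PW}. For abstract equations, the optimality of such criteria is known from \cite{ELG,Ize} and, for potential operators, from \cite{AF}; see \cite{Boh,Tak} for the failure of the global alternative. Those counterexamples use a freely chosen nonlinearity. In \eqref{eq} the nonlinearity is fixed by the Gibbs form, and the main new step is to show that varying $V_0$ nevertheless gives the same freedom.

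Section 2 contains the bifurcation theorem, Theorem \ref{main}. Section 3 contains its converse, Theorem \ref{sharp}, and the universality theorem behind it, Theorem \ref{univ}. Two auxiliary lemmas are proved in the Appendix.

\medskip
\noindent{\bf Notation.}\\
$\bullet$ We write $\mu(f)=\int f\dd\mu$ and $\pi_\mu f=f-\mu(f)$. The norm of $L^r(\bar\mu)$ is $\|\cdot\|_r$, where $\bar\mu$ is the reference measure of Section 2.\\
$\bullet$ Eigenvalues of real operators are those of the complexification and are counted with algebraic multiplicity.\\
$\bullet$ $\sV_d$ is the set of even polynomials on $\R^d$ of degree at least $4$ whose top-degree part is positive on $\R^d\setminus\{0\}$.\\
$\bullet$ For a function of $(h,t)\in\R^d\times\R$, $\nabla$ acts on $h$, and the $N$-jet is the Taylor polynomial of degree $N$ at the origin.

\section{Bifurcation}

Let $J\subset(0,\infty)$ be an open interval. Following \cite{Z}, we fix a probability measure $\bar\mu\propto e^{-\bar V}\dd x$ and write
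\[V(x,y)=V_1(x)+K_1(y)+K(x,y).\]
The term $K_1$ cancels in \eqref{eq}, so we discard it. Then $\mu=\rho\bar\mu$ solves \eqref{eq} when $\rho$ is a fixed point of
\[
\cT(\rho,\al)=\frac{g_\al e^{-\al\bK\rho}}{\bar\mu(g_\al e^{-\al\bK\rho})},\qquad g_\al=e^{-\theta(\al)V_0-\al V_1+\bar V},\qquad \bK\rho=\int K(\cdot,y)\rho(y)\bar\mu(\dd y).
\]

\subsection{Well-definedness and regularity of $\cT$}

\noindent{\bf Assumption (H).} There are $q\in(1,2]$ and $p=q/(q-1)$ such that:
\begin{description}
\item[(H1)] $w(x):=\|K(x,\cdot)\|_q$ satisfies $\bar\mu(e^{\beta w})<\infty$ for all $\beta>0$;
\item[(H2)] $\al\mapsto g_\al$ is continuous from $J$ to $L^{2p}(\bar\mu)$.
\end{description}
Set $X=L^p(\bar\mu)$ and $\Sigma=\{(\rho,\al)\in X\times J:\rho=\cT(\rho,\al)\}$.

\begin{rem}
If $\bar V$ is bounded below, (H1) holds for $K=\pm|x-y|^{-s}$ with any $0<s<d$. For $s\ge d/2$ these kernels are not Hilbert-Schmidt.

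If $V$ is symmetric, $K$ may be taken symmetric. Indeed, $K(x,y)-K(y,x)=f(x)-f(y)$ with $f=K_1-V_1$, and $f\in L^q(\bar\mu)$ by Fubini's theorem. The kernel $K(x,y)+f(y)$ is symmetric, satisfies (H1) and defines the same $\cT$.
\end{rem}

\begin{lem}\label{reg}
Assume {\bf (H)}.
\begin{enumerate}
\item[(1)] $\cT(\rho,\al)\in X$ depends analytically on $(\rho,\al,g_\al)\in X\times J\times L^{2p}(\bar\mu)$. It maps bounded sets, with $\al$ in a compact subset of $J$, to relatively compact sets. At $(\rho,\al)\in\Sigma$, with $\mu=\rho\bar\mu$, its derivative in $\rho$ is the compact operator
\[Su=-\al\rho\,\pi_\mu\bK u .\]
\item[(2)] Let $K$ be symmetric and put $\cB(u,v)=-\bar\mu(u\,\bK v)$. Then
\begin{equation}\label{cov}
\cB(Su,v)=\al\,\mu(\pi_\mu\bK u\cdot\pi_\mu\bK v)=\cB(u,Sv).
\end{equation}
The nonzero eigenvalues of $S$ are real and semisimple, and $\cB$ is positive definite on the span of the eigenvectors with positive eigenvalues.
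\item[(3)] Suppose $|K(x,y)|\le W(x)+W(y)$ and $\bar\mu(e^{\beta W})<\infty$ for all $\beta>0$. Then every solution with $\mu(W)<\infty$ has its density in $X$, and $\Sigma$ is compact over compact subsets of $J$. Hence weak convergence of measures and convergence in $X$ agree on $\Sigma$.
\end{enumerate}
\end{lem}

A \emph{branch} is a continuous curve $\omega_\al=(\rho_\al,\al)\in\Sigma$, defined on an open subinterval of $J$. We write $\mu_\al=\rho_\al\bar\mu$ and $S_\al$ for the operator $S$ at $\omega_\al$. The parameter $\al$ is \emph{degenerate} if $I-S_\al$ is not invertible. We put
\[n(\al)=\text{the number of eigenvalues of $I-S_\al$ in }(-\infty,0).\]

\begin{defn}
A parameter $\al_0$ is a \emph{bifurcation point} if $\omega_{\al_0}$ is a limit of points of $\Sigma$ off the branch.

For nondegenerate $a<b$, let $\cC(a,b)$ be the connected component of $\Sigma\setminus\{\omega_a,\omega_b\}$ which contains $\{\omega_\al:a<\al<b\}$. There is a \emph{global bifurcation} from $(a,b)$ if $\cC(a,b)$ is not relatively compact in $X\times J$, or contains a point $\omega_\al$ with $\al\notin[a,b]$.
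\end{defn}

By the implicit function theorem, bifurcation points are degenerate. If $(a,b)$ contains no bifurcation point, then $\cC(a,b)$ is just the arc, so there is no global bifurcation. Under Lemma \ref{reg}(3), the first alternative means that the parameter approaches an end of $J$ along $\cC(a,b)$.

\begin{exa}\label{quad}
Let $V_0\in\sV_d$, let $G$ be an invertible matrix, and take
\[\theta(\al)=\al,\qquad V_1(x)=|x|^2/2,\qquad K(x,y)=-\langle x,Gy\rangle .\]
The case $G=I$ is \eqref{Daw}. With $\bar V=|x|^3$ and $J=(0,\infty)$, both {\bf (H)} and the condition of Lemma \ref{reg}(3) hold. Define the reduced free energy
\begin{equation}\label{F}
\cF(h,\al)=-\frac1\al\log\int e^{-\al(V_0(x)+|x-h|^2/2)}\dd x ,
\end{equation}
and let $\mu_{h,\al}$ be the probability measure with density proportional to the integrand. Its mean is $h-\nabla\cF(h,\al)$. The solutions of \eqref{eq} are the measures $\mu_{h,\al}$ whose mean is $G^{-1}h$. Thus $\Sigma$ is homeomorphic to the set of solutions of
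\begin{equation}\label{red}
\nabla\cF(h,\al)=(I-G^{-1})h .
\end{equation}
Since $\cF$ is even in $h$, the choice $h=0$ gives a branch, which we call the symmetric branch. Let $C_\al$ be the covariance matrix of $\mu_\al=\mu_{0,\al}$. The range of $S_\al$ is $\{\rho_\al\langle v,\cdot\rangle:v\in\R^d\}$, and on this space $I-S_\al$ has the matrix
\begin{equation}\label{L}
L(\al)=I-\al GC_\al=G\big(\nabla^2\cF(0,\al)-(I-G^{-1})\big).
\end{equation}
So degeneracy and $n(\al)$ can be read from $L(\al)$.
\end{exa}

\subsection{Main result}

\begin{thm}\label{main}
Assume {\bf (H)}, and let $a<b$ be nondegenerate parameters of a branch.
\begin{enumerate}
\item[(1)] If $n(b)-n(a)$ is odd, there is a global bifurcation from $(a,b)$.
\item[(2)] If $K$ is symmetric and $n(b)\ne n(a)$, then $(a,b)$ contains a bifurcation point.
\item[(3)] If $g_\al\in L^{2p}(\bar\mu)$ and $\rho_\al\in X$ are real analytic in $\al$, then for each bifurcation point $\al_0$ there is a real analytic curve in $\Sigma$ which starts at $\omega_{\al_0}$ and otherwise lies off the branch.
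\end{enumerate}
\end{thm}

Nothing is assumed about the degenerate parameters in $(a,b)$. In particular they need not be isolated. Without analyticity, the solutions bifurcating from a potential operator may contain no curve \cite{Tol}. When the crossing is transversal, the change of $n$ is explicit.

\begin{cor}\label{cross}
Assume {\bf (H)} with $K$ symmetric, and let $g_\al\in L^{2p}(\bar\mu)$ and $\rho_\al\in X$ be differentiable at $\al_0$. Suppose that the quadratic form
\[\Gamma(f)=\bar\mu\big(f^2\,\partial_\al(\al\rho_\al)|_{\al=\al_0}\big)\]
is nondegenerate on $\{f:\rho_{\al_0}f\in{\rm Ker}(I-S_{\al_0})\}$. Then, for small $\delta>0$, the parameters $\al_0\pm\delta$ are nondegenerate and $n(\al_0+\delta)-n(\al_0-\delta)$ is the signature of $\Gamma$. If the signature is not zero, $\al_0$ is a bifurcation point.
\end{cor}

\begin{rem}\label{compare}
Conditions (A1) and (A2) of \cite{Z} imply {\bf (H)} with $q=2$ and $K=V_2+K_2$, because they make $g_\al$ locally uniformly bounded. Condition (A3) and the invertibility assumption on $V_2$ made there produce a branch with bounded densities. We allow any branch instead.

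On the branch of \cite{Z}, the injection $f\mapsto\rho_\al f$ from $L^2(\mu_\al)$ to $X$ intertwines the linearization used there with $I-S_\al$, and its image contains the range of $S_\al$. So the eigenvalues other than $1$ agree, and the regularized determinant of \cite{Z} has the sign $(-1)^{n(\al)}$. In the semisimple case that determinant is shown in \cite{Z} to change sign, and Theorem \ref{main}(1) makes the resulting bifurcation global. For symmetric kernels, $\Gamma$ is the form of the matrix $I+\tilde M_0$ of \cite{Z}. Thus Corollary \ref{cross} weakens odd dimension to nonzero signature, and Theorem \ref{main}(2) dispenses with the invertibility of $I+\tilde M_0$. For the non-semisimple case see Example \ref{counter}.
\end{rem}

\begin{exa}
Let $V_0\in\sV_d$, and suppose that $\nabla^2V_0(0)$ has a negative eigenvalue. Then the symmetric branch of \eqref{Daw} has a bifurcation point.

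If $d=2$ and $V_0$ is invariant under a quarter turn, then $C_\al$ is scalar and every nontrivial null space has dimension two. This covers $V_0=|x|^4/4-|x|^2/2$, which is left aside in \cite{HL}. It also covers $V_0=|z|^8+|z|^2\,{\rm Im}\,z^4+{\rm Re}\,z^4-|z|^2$, $z\in\mathbb C$, which has no reflection symmetry that could make the eigenvalue simple.
\end{exa}
\begin{proof}
Let $U=V_0+|x|^2/2$. Integration by parts gives $\al\mu_\al(\langle x,\nabla U\rangle)=d$. For each $R$, the function $\langle x,\nabla U\rangle-R|x|^2$ is bounded below. Hence $\al C_\al\to0$ as $\al\to0$. So small $a$ are nondegenerate with $n(a)=0$, and by analyticity the degenerate parameters are isolated.

Take a unit vector $e$ with $\partial_e^2U(0)<1$. Integration by parts and the Cauchy-Schwarz inequality give
\[1=\al^2\mu_\al(\langle e,x\rangle\partial_eU)^2\le\al\langle C_\al e,e\rangle\,\mu_\al(\partial_e^2U).\]
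Suppose $\al C_\al\le I$ along a sequence $\al\to\infty$. Then $\mu_\al\to\delta_0$ with all moments bounded, so $1\le\mu_\al(\partial_e^2U)\to\partial_e^2U(0)$, a contradiction. Thus $n(b)\ge1$ for large $b$, and Theorem \ref{main}(2) applies.
\end{proof}

\subsection{Proof of Lemma \ref{reg}}

(1) We have $|\bK\rho|\le w\|\rho\|_p$, and $\|w^j\|_{2p}/j!\le\beta^{-j}\|e^{\beta w}\|_{2p}$ for all $\beta>0$. The exponential series therefore shows that $\rho\mapsto e^{-\bK\rho}$ is analytic from $X$ to $L^{2p}(\bar\mu)$. Multiplication is bounded from $L^{2p}(\bar\mu)\times L^{2p}(\bar\mu)$ to $X$, and the denominator of $\cT$ is positive. This gives the analyticity and the formula for $S$.

If $\rho_j\to\rho$ weakly in $X$ and $\al_j\to\al\in J$, then $\al_j\bK\rho_j\to\al\bK\rho$ almost everywhere, with a bound $Cw$. By (H1), (H2) and dominated convergence, $\cT(\rho_j,\al_j)\to\cT(\rho,\al)$ in $X$. Since $X$ is reflexive, $\cT$ is compact, and so is its derivative.

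(2) The form $\cB$ is bounded and symmetric, and \eqref{cov} follows from the formula for $S$. Let $Su=\lambda u\ne0$, with $u$ complex. Then
\[\lambda\cB(u,\bar u)=\al\mu(|\pi_\mu\bK u|^2)>0,\]
and $\cB(u,\bar u)$ is real. So $\lambda$ is real, and $\cB$ is definite on its eigenspace, with the sign of $\lambda$. If $u=(S-\lambda)v$, then $\cB(u,\bar u)=\cB(v,(S-\lambda)\bar u)=0$, which is impossible. So $\lambda$ is semisimple. By \eqref{cov}, different eigenspaces are $\cB$-orthogonal.

(3) Let $\mu$ be a solution with $m=\mu(W)<\infty$, and put $\nu=g_\al\bar\mu/\bar\mu(g_\al)$. The function $u=\int K(\cdot,y)\mu(\dd y)$ satisfies $|u|\le W+m$, and $\mu=e^{-\al u}\nu/\nu(e^{-\al u})$. By Jensen's inequality, the relative entropy satisfies
\[H(\mu|\nu)=-\al\mu(u)-\log\nu(e^{-\al u})\le3\al m+\al\nu(W).\]
The entropy inequality gives $(3\al+1)m\le H(\mu|\nu)+\log\nu(e^{(3\al+1)W})$. Therefore
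\[m\le\al\nu(W)+\log\nu(e^{(3\al+1)W}).\]
It follows that $\dd\mu/\dd\bar\mu\le Cg_\al e^{\al W}$, with $C$ locally bounded in $\al$. So $\Sigma$ is bounded over compact subsets of $J$, and (1) gives the compactness. \qed

\subsection{Proof of Theorem \ref{main}}

Write $\Phi(\rho,\al)=\rho-\cT(\rho,\al)$.

\begin{proof}[Proof of (1)]
We use the Leray-Schauder fixed point index \cite{Dei}. At a nondegenerate $\omega_\al$ it equals $(-1)^{n(\al)}$. Choose $\eta>0$ small, so that all parameters within $2\eta$ of $a$ or $b$ are nondegenerate. Near the corresponding points, $\Sigma$ coincides with the branch, and the index is $(-1)^{n(a)}$ or $(-1)^{n(b)}$ respectively. The set
\[\Sigma'=\Sigma\setminus\{\omega_\al:|\al-a|<\eta\text{ or }|\al-b|<\eta\}\]
is closed in $X\times J$ and locally compact.

Suppose there is no global bifurcation. The component of $\Sigma'$ containing $\{\omega_\al:a+\eta\le\al\le b-\eta\}$ lies in $\cC(a,b)$. So it is compact and contains neither $\omega_{a-\eta}$ nor $\omega_{b+\eta}$. A compact component of a locally compact Hausdorff space has a basis of compact open neighbourhoods. Hence this component lies in a compact open subset $A$ of $\Sigma'$ which also omits these two points.

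The set $A$ is open in $\Sigma$ except at $\omega_{a+\eta}$ and $\omega_{b-\eta}$, where an arc begins and ends. Let $i(\al)$ be the total index of the slice of $A$ over $\al$. By homotopy invariance and additivity, $i$ is locally constant except for a jump $(-1)^{n(a)}$ at $a+\eta$ and a jump $-(-1)^{n(b)}$ at $b-\eta$. Since $A$ is compact, $i=0$ near both ends of $J$. Thus $n(b)-n(a)$ is even.
\end{proof}

For a smooth function $\varphi$ on a Euclidean space with an isolated critical point at $0$, the critical groups are
\[C_k(\varphi)=H_k\big(\{\varphi\le\varphi(0)\}\cap O,\ \{\varphi\le\varphi(0)\}\cap O\setminus\{0\};\mathbb Z_2\big),\]
where $O$ is a small neighbourhood of $0$. We use two facts from \cite[Sections I.4 and I.5]{Cha}.
\begin{description}
\item[(C1)] If $0$ is nondegenerate with Morse index $n$, then $C_k(\varphi)\ne0$ exactly for $k=n$.
\item[(C2)] Let smooth functions $\varphi_t$ depend continuously on $t\in[0,1]$ in the $C^1$ norm of a closed ball about $0$, and let $0$ be their only critical point in that ball. Then $C_*(\varphi_t)$ does not depend on $t$.
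\end{description}

\begin{proof}[Proof of (2)]
Suppose that $[a,b]$ contains no bifurcation point.

\emph{Step 1: reduction to finite dimension.} The smooth functional
\[\mathcal G(\rho,\al)=\tfrac12\cB(\rho,\rho)-\al^{-1}\log\bar\mu(g_\al e^{-\al\bK\rho})\]
satisfies $D_\rho\mathcal G(\rho,\al)u=\cB(\Phi(\rho,\al),u)$. The form $\cB$ may be indefinite and degenerate, so we reduce to a subspace where it is positive.

Fix $\al_1\in[a,b]$ and $\lambda\in(0,1)$ outside the spectrum of $S_{\al_1}$. For $\al$ near $\al_1$, let $P_\al$ be the Riesz projection of $S_\al$ for the eigenvalues greater than $\lambda$, and let $E_\al$ be its range. Then $P_\al$ has finite rank and is continuous in $\al$. By Lemma \ref{reg}(2), $P_\al$ is $\cB$-symmetric and $\cB$ is an inner product on $E_\al$. The map
\[\Psi_\al(u)=P_\al u+(I-P_\al)\Phi(\rho_\al+u,\al)\]
vanishes at $0$. Its derivative there is $P_\al+(I-P_\al)(I-S_\al)$, which is invertible and equals the identity on $E_\al$. So $\Psi_\al$ has a smooth local inverse on a ball of fixed radius. This inverse and its derivatives are continuous in $\al$. Its restriction $u_\al$ to $E_\al$ satisfies
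\[P_\al u_\al(\xi)=\xi,\qquad\Phi(\rho_\al+u_\al(\xi),\al)\in E_\al .\]
Put $\varphi_\al^\lambda(\xi)=\mathcal G(\rho_\al+u_\al(\xi),\al)$. For $\zeta\in E_\al$, with $\Phi$ evaluated at $(\rho_\al+u_\al(\xi),\al)$,
\begin{equation}\label{grad}
D\varphi_\al^\lambda(\xi)\zeta=\cB(P_\al\Phi,Du_\al(\xi)\zeta)=\cB(\Phi,P_\al Du_\al(\xi)\zeta)=\cB(\Phi,\zeta).
\end{equation}
Hence every critical point $\xi\neq0$ gives a solution off the branch. The Hessian at $0$ is $\cB((I-S_\al)\zeta,\zeta)$. If $\al$ is nondegenerate, this form is nondegenerate with Morse index $n(\al)$.

Since $\al_1$ is not a bifurcation point, the functions $\xi\mapsto\varphi_\al^\lambda(P_\al\xi)$ have no critical point other than $0$ in a fixed ball of $E_{\al_1}$, for $\al$ near $\al_1$. By (C2), $C_*(\varphi_\al^\lambda)$ is constant for such $\al$.

\emph{Step 2: independence of $\lambda$.} Fix $\al$ and two admissible values $\lambda'<\lambda$. We drop $\al$ and use primes for the objects built from $\lambda'$. Then $E'=E\oplus E^\circ$ is a $\cB$-orthogonal sum, where $E^\circ$ is spanned by the eigenvectors with eigenvalues in $(\lambda',\lambda)$. The Hessian of $\varphi^{\lambda'}$ at $0$ is positive definite on $E^\circ$.

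Let $\xi\in E$ and $\zeta\in E^\circ$ be small. By \eqref{grad}, the derivative of $\varphi^{\lambda'}(\xi+\zeta)$ in $\zeta$ vanishes exactly when $\Phi(\rho+u'(\xi+\zeta))\in E$. In that case $\Psi(u'(\xi+\zeta))=\xi$, so $u'(\xi+\zeta)=u(\xi)$ and $\varphi^{\lambda'}(\xi+\zeta)=\varphi^\lambda(\xi)$. By the Morse lemma with parameters, a local diffeomorphism turns $\varphi^{\lambda'}$ into $\varphi^\lambda(\xi)+|\zeta|^2$. The deformation $(\xi,\zeta)\mapsto(\xi,s\zeta)$, $0\le s\le1$, now shows that $C_*(\varphi^{\lambda'})\cong C_*(\varphi^\lambda)$.

\emph{Step 3.} By Steps 1 and 2, the groups $C_*(\varphi_\al^\lambda)$ depend only on $\al$ and are locally constant on $[a,b]$. By (C1), $n(a)=n(b)$.
\end{proof}

\begin{proof}[Proof of (3)]
Let $P$ be the Riesz projection of $S_{\al_0}$ for the eigenvalue $1$. For small $\xi\in PX$ and $\al$ near $\al_0$, the equation $(I-P)\Phi(\rho_\al+\xi+v,\al)=0$ has a unique small solution $v(\xi,\al)\in{\rm Ker}\,P$. It is analytic, and $v(0,\al)=0$. The nearby solutions off the branch thus correspond to the finite-dimensional semianalytic set
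\[\{(\xi,\al):P\Phi(\rho_\al+\xi+v(\xi,\al),\al)=0,\ \xi\ne0\},\]
whose closure contains $(0,\al_0)$. By the curve selection lemma \cite{Loj}, an analytic curve starts at this point and otherwise lies in the set.
\end{proof}

\subsection{Proof of Corollary \ref{cross}}

By Lemma \ref{reg}(1), $S_\al$ has a derivative $S'$ at $\al_0$. Put $t=\al-\al_0$ and $E={\rm Ker}(I-S_{\al_0})$. Let $P_\al$ be the Riesz projection for the eigenvalues near $1$, and let $P=P_{\al_0}$, whose range is $E$. For $u\in E$,
\[(S_\al-I)P_\al u=P_\al(S_\al-S_{\al_0})u=tP_\al PS'u+o(t)\|u\|_p .\]
So the restriction of $S_\al-I$ to $P_\al X$ is similar to $tPS'|_E+o(t)$.

Write $u=\rho_{\al_0}f\in E$. Then $f=-\al_0\pi_{\mu_{\al_0}}\bK u$, and \eqref{cov} gives
\[\cB(S_\al u,u)=\al\al_0^{-2}\big(\mu_\al(f^2)-\mu_\al(f)^2\big).\]
Since $\mu_{\al_0}(f)=0$, differentiation yields $\cB(PS'u,u)=\al_0^{-2}\Gamma(f)$. As $PS'|_E$ is self-adjoint for the inner product $\cB$, it is invertible and has the signature of $\Gamma$. This gives the change of $n$. Theorem \ref{main}(2), with $\delta\to0$, gives the last assertion. \qed

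\section{Optimality}

We now work with the symmetric branch of Example \ref{quad} and the matrix $L(\al)$ in \eqref{L}.

\begin{thm}\label{sharp}
Let $A(t)$ be a real analytic family of real $d\times d$ matrices, defined near $t=0$ and invertible for $t\ne0$. Let $N\in\N$. If $A(t)$ is symmetric, let $\chi$ be the change in its number of negative eigenvalues at $t=0$.
\begin{enumerate}
\item[(1)] If $A$ is symmetric and $\chi=0$, there are $V_0\in\sV_d$ and $\ep>0$ such that the Dawson model \eqref{Daw} satisfies
\begin{equation}\label{jet}
L(1+t)=\ep A(t)+O(|t|^N),
\end{equation}
and $1$ is not a bifurcation point.
\item[(2)] If $A$ is symmetric and $\chi$ is even, there are $V_0\in\sV_d$ and $\ep,\delta>0$ such that \eqref{Daw} satisfies \eqref{jet}, all $\al$ with $0<|\al-1|\le\delta$ are nondegenerate, and there is no global bifurcation from $(1-\delta,1+\delta)$.
\item[(3)] If $\det A(t)$ does not change sign at $0$, there are $V_0\in\sV_{2d}$, a matrix $G$ and an analytic family $D(t)$ of invertible matrices such that
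\[L(1+t)=D(t)\,{\rm diag}(A(t),I)+O(|t|^N),\]
and $1$ is not a bifurcation point.
\end{enumerate}
\end{thm}

For instance, $A(t)=t^2I$ in (1) gives a degenerate parameter which is not a bifurcation point, in every dimension. In the cases not covered by Theorem \ref{main}, the answer for a given model thus depends on the nonlinear terms. The theorem follows from the next result, which says that the reduced free energy of \eqref{Daw} can have any even shape.

\begin{thm}\label{univ}
Let $Q=[-l,l]^d\times[-\delta,\delta]$ with $l>0$ and $0<\delta<1$. Let $F(h,t)$ be smooth on $Q$ and even in $h$, and let $N\in\N$ and $\eta>0$. For every sufficiently small $\ep>0$ there are $V_0\in\sV_d$ and a smooth function $F_*(t)$ such that \eqref{F} satisfies
\[\cF(h,1+t)=F_*(t)+\ep\big(F(h,t)+R(h,t)\big),\]
where $\|R\|_{C^N(Q)}<\eta$ and the $N$-jet of $R$ is zero.
\end{thm}

We obtain no bound on the degree of $V_0$. At a fixed temperature, Ellis and Newman \cite{EN} produced degenerate minima of the Curie-Weiss free energy by matching moments. Here the dependence on the temperature must be prescribed as well. For this we use two-scale potentials, whose effect on the Dawson model was studied in \cite{GP}.

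The next example explains the restriction to semisimple eigenvalues in Remark \ref{compare}.

\begin{exa}\label{counter}
There are $V_0\in\sV_3$ and a non-symmetric $G$ such that the model of Example \ref{quad} satisfies, at $\al_0=1$, all hypotheses of the bifurcation theorem in \cite[Subsection 3.2]{Z}, although $1$ is not a bifurcation point, even in the weak topology.
\end{exa}

The proof in \cite{Z} drops a term $o(\al-\al_0)$ inside a determinant. This is legitimate for a semisimple eigenvalue, which is the case in all the applications given there, but not for a long Jordan block.

Finally, we consider the interaction strength as the parameter. Part (1) below is an instance of Sturm's principle for the heat equation; see \cite{Ang}, and \cite{Sil} for Gaussian convolutions.

\begin{prop}\label{strength}
Let $\theta\equiv1$ and $V(x,y)=|x-y|^2/2$. Let $V_0$ be continuous with $V_0(x)/|x|^3\to\infty$ as $|x|\to\infty$, so that {\bf (H)} holds with $\bar V=|x|^3$.
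\begin{enumerate}
\item[(1)] If $d=1$, every degenerate parameter of every branch is a bifurcation point.
\item[(2)] If $d\ge2$, there is a smooth even $V_0$ whose symmetric branch has a degenerate parameter which is not a bifurcation point.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem \ref{univ}}

Throughout, $\al=1+t$, and $\|\cdot\|$ is the norm of $C^N(Q)$. Let $\T=\R/2\pi\mathbb Z$ carry its uniform probability $\dd z$. For a bounded smooth function $U$ on $\R^d\times\T$, set
\[Z_U(h,t)=\iint e^{-\al(U(x,z)+|x-h|^2/2)}\dd x\,\dd z,\qquad\cF_U=-\al^{-1}\log Z_U .\]
For $U=\cos z$ these functions do not depend on $h$. We denote them by $Z_*(t)$ and $F_*(t)$. The derivative of $\cF_U$ at $U=\cos z$ in the direction $\phi$ is
\begin{equation}\label{Lambda}
\Lambda\phi(h,t)=\frac1{Z_*(t)}\iint\phi(x,z)\,e^{-\al(\cos z+|x-h|^2/2)}\dd x\,\dd z .
\end{equation}
Let $\mathscr D$ be the space of $\phi\in C_0^\infty(\R^d\times\T)$ with $\phi(-x,-z)=\phi(x,z)$. By Lemma \ref{dense}, $\Lambda\mathscr D$ is dense among the functions in $C^N(Q)$ which are even in $h$.

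\emph{Step 1: the linearized problem.} Let $j$ denote the $N$-jet, and let $\mathcal P$ be the finite-dimensional space of $N$-jets which are even in $h$. By density, $j\Lambda$ maps $\mathscr D$ onto $\mathcal P$. Choose a linear map $c\mapsto\phi_c$ from $\mathcal P$ to $\mathscr D$ with $j\Lambda\phi_c=c$. Approximating $F$ and then correcting the jet by a small $\phi_c$, we find $\phi_*\in\mathscr D$ with
\[j\Lambda\phi_*=jF,\qquad\|\Lambda\phi_*-F\|<\eta/3 .\]
Fix $r>0$ such that $\|\Lambda\phi_c\|<\eta/3$ for $|c|\le r$. Fix $\eta'\in(0,\eta/3)$ such that $\|f\|\le\eta'$ implies $|jf|\le r$.

Put $U_c=\cos z+\ep(\phi_*+\phi_c)$. Since $\cF_{U_c}$ is smooth in $(\ep,c,h,t)$, every sufficiently small $\ep>0$ satisfies
\begin{equation}\label{lin}
\|\ep^{-1}(\cF_{U_c}-F_*)-\Lambda\phi_*-\Lambda\phi_c\|\le\eta'/2,\qquad|c|\le r .
\end{equation}
We fix such an $\ep$, and a bound $C_0$ for all $|U_c|$ with $|c|\le r$.

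\emph{Step 2: polynomial potentials.} For $k\in\N$, the function $U_c(x,kx_1)$ is even in $x$ and affine in $c$. By the Weierstrass theorem there are even polynomials $p_{k,c}$, affine in $c$, within $1/k$ of it for $|x|\le k+2$ and $|c|\le r$. Set
\[V_{k,c}=p_{k,c}+\big(|x|/(k+1)\big)^{2M}.\]
We take $M=M(k)$ so large that, for all $|c|\le r$, we have $V_{k,c}\in\sV_d$, the added term is at most $1/k$ for $|x|\le k$, and $V_{k,c}\ge0$ for $|x|\ge k+2$. Then
\begin{equation}\label{Vk}
V_{k,c}\ge-C_0-1\ \text{ on }\R^d,\qquad|V_{k,c}(x)-U_c(x,kx_1)|\le2/k\ \text{ for }|x|\le k .
\end{equation}

Let $f(v,x,h,t)$ be a derivative in $(h,t)$ of $e^{-\al(v+|x-h|^2/2)}$. For $v\ge-C_0-1$ and $(h,t)\in Q$, the function $f$ and its first derivatives are bounded by $Ce^{-|x|^2/C}$. By \eqref{Vk},
\[\int f(V_{k,c}(x),x,h,t)\dd x-\int f(U_c(x,kx_1),x,h,t)\dd x\to0\qquad(k\to\infty),\]
uniformly in $(c,h,t)$. By the Riemann-Lebesgue lemma, the second integral tends to $\iint f(U_c(x,z),x,h,t)\dd x\,\dd z$. This convergence is also uniform, because these integrals are equicontinuous in $(c,h,t)$. Thus the reduced free energy $\cF_{k,c}(h,1+t)$ of $V_{k,c}$ converges to $\cF_{U_c}$ in $C^N(Q)$, uniformly for $|c|\le r$. By \eqref{lin}, we can fix $k$ such that
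\[R_c:=\ep^{-1}(\cF_{k,c}-F_*)-\Lambda\phi_*-\Lambda\phi_c\]
satisfies $\|R_c\|\le\eta'$ for all $|c|\le r$.

\emph{Step 3: matching the jet.} The map $c\mapsto-jR_c$ is continuous from the ball $\{|c|\le r\}$ of $\mathcal P$ to itself. By Brouwer's theorem it has a fixed point $c$. Take $V_0=V_{k,c}$. Then
\[R=(\Lambda\phi_*-F)+\Lambda\phi_c+R_c\]
has norm less than $\eta$, and $jR=c+jR_c=0$. \qed

\subsection{Proofs of Theorem \ref{sharp} and Example \ref{counter}}

We may increase $N$ freely. Call a map $Y(h,t)$ \emph{admissible} if it is real analytic near the origin, vanishes there exactly when $h=0$, and $D_hY(0,t)$ is invertible for small $t\ne0$. We use the following construction three times.

Let $F$ be analytic near the origin and even in $h$, and let $T$ be a matrix such that $Y=\nabla F-Th$ is admissible. Apply Theorem \ref{univ} on a small box, with $N+2$ in place of $N$ and with $\ep$ small. Put $G=(I-\ep T)^{-1}$. Then \eqref{red} becomes $Y+\nabla R=0$. Since $R$ is even, $\nabla R(0,t)=0$. If $N$ is large, Lemma \ref{determ} and \eqref{L} give
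\begin{equation}\label{conc}
1\text{ is not a bifurcation point},\qquad L(1+t)=\ep G\,D_hY(0,t)+O(|t|^N).
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
By Rellich's theorem \cite[Section II.6]{Kato}, $A(t)$ has an analytic orthonormal eigenbasis. Rescaling it gives
\[A(t)=M(t)^{\top}{\rm diag}(\sigma_it^{k_i})M(t),\qquad\sigma_i=\pm1,\quad k_i\ge0,\]
with $M(t)$ analytic and invertible. Moreover $|\chi|=|\sum_{k_i\text{ odd}}\sigma_i|$. Since $\chi=0$, the coordinates with odd $k_i$ can be grouped in pairs with opposite signs. To a coordinate $x$ with even exponent $k$ and sign $\sigma$, and to a pair $(x,y)$ with odd exponents $k,m$ and signs $+,-$, we assign respectively
\begin{equation}\label{blocks}
\sigma\Big(\frac{t^kx^2}2+\frac{x^4}4\Big),\qquad\frac{t^kx^2-t^my^2}2+x^3y+xy^3 .
\end{equation}
For every $t$, the first function has only the critical point $0$. A critical point of the second satisfies
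\[t^kxy=-y^2(3x^2+y^2),\qquad t^mxy=x^2(x^2+3y^2).\]
The product of the left sides is nonnegative, because $k+m$ is even. The product of the right sides is negative unless $xy=0$. So $xy=0$, and then $x=y=0$.

Let $F_0$ be the sum of these functions, and put $F(h,t)=F_0(M(t)h,t)$. Then $\nabla F$ is admissible and $\nabla^2F(0,t)=A(t)$. Now use \eqref{conc} with $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Fix a small $\delta$ such that the normal form above holds on a neighbourhood of $[-\delta,\delta]$. The number of odd $k_i$ is now even, so we can still pair them. We keep \eqref{blocks} and add a function for a pair with equal signs. Up to an overall sign, its quadratic part is $f_0=(t^kx^2+t^my^2)/2$ with $k,m$ odd. We construct a smooth function $f(x,y,t)$, even in $(x,y)$, such that:
\begin{itemize}
\item $f=f_0$ near $x=y=0$, and also for $t=\pm\delta$;
\item $f(\cdot,t)$ has no critical point on the unit circle for $|t|\le\delta$.
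\end{itemize}
This is an explicit even case of the gradient homotopies of \cite{Par}.

Use polar coordinates $(r,\vartheta)$, and let $s_0$ be a zero of the Bessel function $J_0$. Let $(\gamma(t),s(t))$ be a smooth path which runs along the polygon with vertices $(\pi,0),(\pi,s_0),(0,s_0),(0,0)$ and is constant for $t\le-\delta/2$ and for $t\ge\delta/2$. Put $\psi=\gamma(t)+s(t)\cos2\vartheta$. The mean of $\sin\psi$ over $\vartheta\in[0,\pi]$ is $J_0(s)\sin\gamma=0$. Therefore
\[f_1=\int_0^\vartheta\sin\psi(\vartheta',t)\,\dd\vartheta'+(r-1)\cos\psi\]
is $\pi$-periodic in $\vartheta$, and $(\partial_rf_1,\partial_\vartheta f_1)=(\cos\psi,\sin\psi)\ne0$ at $r=1$.

Take a smooth $\zeta(r)$ equal to $0$ for $r\le1/3$ and to $1$ for $r\ge2/3$. Take a smooth $\beta(t)\in[0,1]$ equal to $1$ for $|t|\le\delta/2$, with $\beta(\pm\delta)=0$. Set
\[f=(1-\beta\zeta)f_0+\beta\zeta f_1 .\]
For $|t|\le\delta/2$ we have $f=f_1$ near the circle. For $|t|\ge\delta/2$, on the circle $\partial_rf=(1-\beta)\partial_rf_0+\beta\,{\rm sgn}\,t$, which has the sign of $t$. So $f$ has both properties.

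Define $F_0$ and $F$ as before. Let $O$ be the product of the open unit intervals and discs of the blocks, and put
\[\Omega=\{(h,t):M(t)h\in O,\ |t|<\delta\}.\]
Then $|\nabla F|\ge c|h|$ on $\partial\Omega$ for some $c>0$. Apply Theorem \ref{univ} on a box containing $\overline\Omega$, with $N+2$ in place of $N$. We have
\[|\nabla R|\le C\eta|h|,\qquad\|\ep^{-1}L(1+t)-A(t)\|\le C\eta|t|^N,\]
with $C$ independent of $\eta$. Take $N$ so large that $|t|^N\|A(t)^{-1}\|$ is bounded, and then $\eta$ small. Then $L(1+t)$ is invertible for $0<|t|\le\delta$, and the only solutions of \eqref{red} on $\partial\Omega$ are $(0,\pm\delta)$. So, in the coordinates $(h,t)$, the connected set $\cC(1-\delta,1+\delta)$ stays inside $\Omega$. There is no global bifurcation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(3)]
The Smith normal form gives $A(t)=M_1(t)\,{\rm diag}(t^{k_i})M_2(t)$, with $M_1,M_2$ analytic and invertible. The assumption says that $\sum k_i$ is even, so the odd exponents can be paired. Let $g_0$ have the component $t^kx+x^3$ for an even exponent $k$, and the components $(t^kx+y^3,\ t^my-x^3)$ for a pair of odd exponents. A zero of the latter satisfies $t^kxy=-y^4$ and $t^mxy=x^4$, so $x=y=0$ as in (1). Thus
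\[g(u,t)=M_1(t)g_0(M_2(t)u,t)\]
is admissible and odd in $u$, and $D_ug(0,t)=A(t)$.

Choose $\kappa$ with $A(0)-2\kappa I$ invertible. For $h=(u,v)\in\R^{2d}$, put
\[F=\langle v,g(u,t)-\kappa u\rangle,\qquad Th=(\kappa v,-\kappa u).\]
Then $Y=\nabla F-Th=\big(((D_ug)^\top-2\kappa I)v,\ g(u,t)\big)$ is admissible, and
\[D_hY(0,t)=\begin{pmatrix}0&A(t)^\top-2\kappa I\\ I&0\end{pmatrix}\begin{pmatrix}A(t)&0\\0&I\end{pmatrix}.\]
The assertion follows from \eqref{conc}.
\end{proof}

\begin{proof}[Proof of Example \ref{counter}]
Take $Th=(h_2,h_3,0)$ and $F=-t|h|^2/2+t^2h_1h_3+h_1^3h_3$. Then
\[Y=\big(-th_1-h_2+(t^2+3h_1^2)h_3,\ \ -th_2-h_3,\ \ -th_3+t^2h_1+h_1^3\big),\]
and $\det D_hY(0,t)=t^2-t^3+t^5$. Near the origin, $Y_1=Y_2=0$ gives $h_2=O(|th_1|)$ and $h_3=O(t^2|h_1|)$. Then $Y_3=h_1(t^2+h_1^2+O(|t|^3))$, so $Y$ is admissible. By \eqref{conc} and Lemma \ref{reg}(3), the resulting model has no bifurcation at $1$ in the weak topology.

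Conditions (A1)--(A3) of \cite{Z} hold on the interval $(1/2,2)$ with $\bar V=|x|^3$, $V_2=0$ and $K_2=K$. The invertibility assumption on $V_2$ is trivial. The remaining hypotheses concern the operator $f\mapsto\langle x,G\mu_1(yf)\rangle$ on $L^2(\mu_1)$. Let $\mathcal H_0$ be its generalized eigenspace for the eigenvalue $1$, let $\tilde A_0$ be its restriction to $\mathcal H_0$, and let $\tilde M_0$ be the compression to $\mathcal H_0$ of multiplication by $\partial_\al\log\rho_\al|_{\al=1}$. It is required that $I+\tilde M_0$ be invertible, and that $0$ be an eigenvalue of odd algebraic multiplicity of $(I+\tilde M_0)^{-1}(\tilde A_0^{-1}-I)$.

In our model $\al C_\al=I-\nabla^2\cF(0,\al)=(1+\ep t)I+O(t^2)$, so $x_1,x_2,x_3$ are orthonormal in $L^2(\mu_1)$. The operator acts on their span as the unipotent matrix $G=(I-\ep T)^{-1}$, and it vanishes on the orthogonal complement. Hence $\mathcal H_0$ is this span, and
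\[\tilde A_0=G,\qquad I+\tilde M_0=\partial_\al(\al C_\al)|_{\al=1}=\ep I,\qquad(I+\tilde M_0)^{-1}(\tilde A_0^{-1}-I)=-T .\]
The eigenvalue $0$ of $-T$ has algebraic multiplicity $3$.
\end{proof}

\subsection{Proof of Proposition \ref{strength}}

Let $\gamma_\tau$ be the centred Gaussian density with covariance $\tau I$, and put $u(h,\tau)=(e^{-V_0}*\gamma_\tau)(h)$. This function is analytic and satisfies $\partial_\tau u=\frac12\Delta u$. Let $\tau=1/\al$. As in Example \ref{quad}, the solutions are the measures proportional to $e^{-V_0-\al|x-h|^2/2}\dd x$ with $\nabla u(h,\tau)=0$. If $C$ is the covariance of such a measure, the nonzero eigenvalues of $S$ are those of $\al C$, and $\nabla^2u=\al u\,(\al C-I)$. So degeneracy means $\det\nabla^2u=0$.

(1) Put $v=\partial_hu$. At a degenerate point $(h_0,\tau_0)$, the function $v(\cdot,\tau_0)$ has a zero of order $k\ge2$. The order is finite because $u(\cdot,\tau_0)$ is not constant. Taylor's formula and the heat equation give
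\[v(h_0+sy,\tau_0-s^2)=\frac{\partial_h^kv(h_0,\tau_0)}{k!}\,s^k\,{\rm He}_k(y)+O(s^{k+1}),\]
locally uniformly in $y$. The Hermite polynomial ${\rm He}_k$ changes sign $k$ times. So for small $s>0$ there are at least two solutions within $O(s)$ of $h_0$, and one of them is off the branch.

(2) Let $h'=(h_2,\dots,h_d)$ and
\[H=|h'|^2+2(d-1)t+(h_1^4-6h_1^2h_2^2+h_2^4)+(h_1^6+30th_1^4+180t^2h_1^2+120t^3).\]
Then $\partial_tH=\Delta H$, and $\nabla^2H(0,t)={\rm diag}(360t^2,2,\dots,2)$. Near the origin, $\nabla H=0$ forces $h'=0$ and then $h_1(4h_1^2+6h_1^4+120th_1^2+360t^2)=0$, so $h=0$. Thus $\nabla H$ is admissible.

The derivatives of $\gamma_1$ are linearly independent. Hence there is a finite-dimensional space of even test functions $\phi$ on which the map from $\phi$ to the $2N$-jet of $\phi*\gamma_1$ is a bijection onto the even $2N$-jets. Choose $\phi$ in this space so that $(e^{-|x/l|^4}+\phi)*\gamma_1$ has the same $2N$-jet as $1+\ep H(\cdot,0)$. As $l\to\infty$ and $\ep\to0$, we have $\phi\to0$. So for suitable $l$ and $\ep>0$ we may define $V_0$ by $e^{-V_0}=e^{-|x/l|^4}+\phi>0$.

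By the heat equation, $u(h,1+2t)$ and $1+\ep H(h,t)$ have the same $N$-jet. Therefore $\al=1$ is degenerate. For large $N$, Lemma \ref{determ} applied to $\ep^{-1}\nabla u(h,1+2t)$ shows that it is not a bifurcation point. \qed

\section{Appendix: proofs of auxiliary lemmas}

\begin{lem}\label{dense}
For $\Lambda$ in \eqref{Lambda}, the space $\Lambda\mathscr D$ is dense among the functions in $C^N(Q)$ which are even in $h$.
\end{lem}
\begin{proof}
Replacing $\phi(x,z)$ by $\phi(-x,-z)$ replaces $\Lambda\phi(h,t)$ by $\Lambda\phi(-h,t)$. So it suffices to show that $\Lambda C_0^\infty(\R^d\times\T)$ is dense in $C^N(Q)$. Let $\ell$ be a continuous linear functional which vanishes on this space, and put $m(h,t)=Z_*(t)^{-1}e^{-\al|h|^2/2}>0$. The function
\[(x,s)\longmapsto\ell\big(m\,e^{\al\langle h,x\rangle-\al s}\big)\]
is real analytic on $\R^{d+1}$. It vanishes whenever $s=\cos z+|x|^2/2$ for some $z$, hence on an open set, hence everywhere. Differentiating at the origin, we find that $\ell$ vanishes on $m$ times any polynomial in $(\al h,\al)$. The map $(h,\al)\mapsto(\al h,\al)$ is a diffeomorphism of $\{\al>0\}$, so these functions are dense in $C^N(Q)$. Thus $\ell=0$, and the Hahn-Banach theorem applies.
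\end{proof}

\begin{lem}\label{determ}
Let $Y$ be admissible. There is $N_0$ such that every smooth $\tilde Y$ with $\tilde Y(0,t)=0$ and with the same $N_0$-jet as $Y$ vanishes, near the origin, only for $h=0$.
\end{lem}
\begin{proof}
We work near the origin and write $r=|h|+|t|$. By Cramer's rule there is $k\ge1$ with $|D_hY(0,t)h|\ge c|t|^k|h|$. Also $|Y-D_hY(0,t)h|\le C|h|^2$. Hence, for a small $c_1>0$,
\[|Y|\ge c'r^k|h|\qquad\text{if }|h|\le c_1|t|^k .\]
If $|h|>c_1|t|^k$, then $|h|\ge c''r^k$. The \L ojasiewicz inequality \cite{Loj} bounds an analytic map from below by a power of the distance to its zero set, so $|Y|\ge c|h|^{m+1}$ for some $m\ge1$. In both cases $|Y|\ge c_2r^{km}|h|$. On the other hand, $|\tilde Y-Y|\le Cr^{N_0}|h|$. It suffices to take $N_0=km+1$.
\end{proof}

\end{document}
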